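\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\as}{{\mathcal A}}
\newcommand{\es}{{\mathcal E}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\ms}{{\mathcal M}}
\newcommand{\qs}{{\mathcal Q}}
\newcommand{\xs}{{\mathcal X}}
\newcommand{\ys}{{\mathcal Y}}
\newcommand{\leb}{{\mathcal L}}
\newcommand{\hn}{\hs^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\weakdue}{\stackrel{w\text{-}2}{\rightharpoonup}}
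\newcommand{\ashom}{\as_{2s}^{hom}}
\newcommand{\qshom}{\qs_{2s}^{hom}}
\newcommand{\hshom}{\hs_{2s}^{hom}}
\newcommand{\eshom}{\es_{2s}^{hom}}
\DeclareMathOperator{\dive}{div}

\title[Homogenization in Hencky plasticity: a direct proof]{Periodic homogenization in scalar Hencky plasticity: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Francfort and Giacomini that identifies the $\Gamma$-limit of periodic scalar Hencky energies through a two-scale energy. The recovery sequence is given by one explicit formula. It averages the two-scale fields in the macroscopic variable only, so the interfaces between the phases play no role and the energy estimate reduces to convexity. The proof covers measurable elasticities and lower semicontinuous dissipation densities, and it needs no assumption on the relative boundary of the Dirichlet part.
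\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

\subsection{Introductory remarks}
In \cite{FG14}, Francfort and Giacomini showed that the quasi-static evolution of a periodic perfectly plastic composite converges to an evolution whose strains depend on a macroscopic variable $x$ and on a microscopic variable $y$. In \cite{FG26} they compared this two-scale description with a purely macroscopic one. The setting there is static and scalar: the gradient of the displacement splits as
$$
Du=e+p,
$$
with a square integrable elastic strain $e$ and a plastic strain $p$ which is only a measure.

Their main result \cite[Theorems 3.9 and 3.14]{FG26} has two parts. The periodic energies $\es_\e(u,e,p)$ $\Gamma$-converge, in the two-scale sense, to an energy $\eshom(u,E,P)$. As a consequence, their ordinary $\Gamma$-limit is the minimum of $\eshom$ over the two-scale strains $(E,P)$ that average to $(e,p)$. Our purpose is to give a simpler proof of both parts.

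The difficulty is the recovery sequence. The natural candidate is $u(x)+\e\mu(x,x/\e)$, but the corrector $\mu$ is a measure in $(x,y)$, so this expression has no meaning. The proof in \cite{FG26}, the only one we know of, makes $\mu$ smooth in both variables. Since the dissipation is discontinuous in $y$, this takes three successive approximations. The plastic strain is moved off the interfaces, then off the Dirichlet boundary, and is finally mollified. These steps rely on a structure theorem for $\mu$, on Reshetnyak's continuity theorem and on several diagonal arguments.

We start from the observation that nothing needs to be done in $y$. The energies $\es_\e$ accept measures as plastic strains, and a measure that is smooth in $x$ alone can already be evaluated at $y=x/\e$. Moreover, averaging in $x$ does not increase the energy, which is convex and has coefficients that depend only on $y$. We therefore use a single linear operator, formally
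$$
(F_\e M)(z)=\int k_\e(x,z)\,M\Big(x,\frac z\e\Big)\,dx,
$$
where $k_\e$ is a mollifying kernel of width $\sqrt\e$ that points into the domain. The recovery sequence is
$$
u_\e=v+F_\e(u-v)+\e F_\e\mu,
$$
where $v$ is a fixed $W^{1,1}$ function carrying the boundary values. Its strains are $F_\e E$ and $F_\e P$, up to an error of vanishing total variation.

None of the three approximations is needed, nor are the tools just listed. We also prove the compactness and the lower bound, which \cite{FG26} takes from \cite{FG14}, so that only textbook results are quoted. The argument gives a slightly stronger theorem: it does not use the two-phase structure, the regularity of the interface, or the assumption $\hn(\overline\Gamma_d\setminus\Gamma_d)=0$ on the Dirichlet boundary $\Gamma_d$ (see Remark \ref{rem:setting}).

The ingredients have well-known ancestors. The operator $F_\e$ is a smooth variant, acting on measures, of the averaging operator of periodic unfolding \cite{CDG}. Mielke and Timofte \cite{MT} used the latter, under the name of folding, for recovery sequences in plasticity with hardening. Smoothing a corrector in the slow variable is also the idea behind the Steklov averaging of Zhikov and Pastukhova \cite{ZP}. The identification of two-scale limits through divergence-free test fields goes back to \cite{N,Al}; two-scale limits of gradients that are measures are studied in \cite{Am,FF1,FG14}, and functionals with linear growth in \cite{FF2}. Inward mollification is classical, and the boundary datum that defines $v$ appears, for another purpose, in the proof of \cite[Lemma 4.1]{FG26}. Our contribution is to see that folding, applied directly to the measures $P$ and $\mu$, makes the approximation procedure unnecessary.

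Section \ref{sec:setting} describes the periodic problem. Section \ref{sec:hom} introduces the two-scale setting and proves the lower bound, then constructs the recovery sequence (Theorem \ref{thm:2s}) and deduces the homogenization result (Theorem \ref{thm:hom}).

\subsection{Notation}
We collect here our conventions and the classical facts that will be used.

\vskip8pt\noindent{\bf General notation.}
We write $\one_A$ for the characteristic function of $A$, $\lfloor$ for restriction, and $\leb^N$, $\hn$ for the Lebesgue and Hausdorff measures. The parameter $\e$ runs through an arbitrary sequence decreasing to $0$, and $C$ denotes constants independent of $\e$.

\vskip8pt\noindent{\bf Measures.}
The space $\ms_b(X;\R^m)$ of finite Radon measures on $X$ is the dual of $C_0(X;\R^m)$, and $\|M\|:=|M|(X)$. Integrable functions are identified with measures. Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP} states that, for $X$ an open subset of a Euclidean space,
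$$
M\mapsto\int_X f\Big(x,\frac{M}{|M|}\Big)\,d|M|
$$
is sequentially weakly* lower semicontinuous whenever $f\ge0$ is lower semicontinuous and each $f(x,\cdot)$ is convex and positively one-homogeneous. By a partition of unity, the same is true when $X$ is the product of such a set with a torus.

\vskip8pt\noindent{\bf Functions of bounded variation.}
Weak* convergence in $BV$ means strong convergence in $L^1$ together with weak* convergence of the gradients. Let $\Om$ be a bounded open set with Lipschitz boundary and outer normal $\nu$. If $f\in BV(\Om)$, then $f$ has a trace in $L^1(\partial\Om)$, and its extension by zero belongs to $BV(\R^N)$, with
\begin{equation}\label{eq:ext}
D(f\one_\Om)=Df\lfloor\Om-f\nu\,\hn\lfloor\partial\Om
\end{equation}
(see \cite[Section 3.8]{AFP}). By Gagliardo's theorem \cite{Ga}, every element of $L^1(\partial\Om)$ is the trace of a function in $W^{1,1}(\Om)$. Finally, a compactly supported finite measure on $\R^N$ whose gradient is a finite measure is a $BV$ function, because its mollifications are bounded in $W^{1,1}$ and hence precompact in $L^1$.

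\vskip8pt\noindent{\bf Periodic torus.}
Functions on $\ys:=\R^N/\Z^N$ are identified with periodic functions on $\R^N$. For $y\in\ys$, the points of $\R^N$ whose microscopic position is $y$ form the shifted lattice
$$
\Lambda_\e(y):=\{z\in\R^N: z/\e=y\text{ in }\ys\}=\e(y+\Z^N).
$$
A change of variables in each cell gives
\begin{equation}\label{eq:cells}
\int_\ys\e^N\sum_{z\in\Lambda_\e(y)}g(z)\,dy=\int_{\R^N}g(z)\,dz,\qquad g\in L^1(\R^N).
\end{equation}
If $U$ is bounded and open, $f\in L^1(U)$, $a\in L^\infty(\ys)$ and $\phi\in C(\overline U\times\ys)$, then
\begin{equation}\label{eq:RL}
\int_U f(x)\,a\Big(\frac x\e\Big)\phi\Big(x,\frac x\e\Big)\,dx\to\int_{U\times\ys}f(x)a(y)\phi(x,y)\,dxdy.
\end{equation}
This is the Riemann--Lebesgue lemma when $\phi(x,y)=\phi_1(x)\phi_2(y)$, and it follows in general by uniform approximation.

\section{Static periodic scalar Hencky plasticity}\label{sec:setting}
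In this section we recall the model of \cite[Section 2]{FG26}, under weaker assumptions on the material.

Let $\Om\subset\R^N$ be a bounded open set with Lipschitz boundary, and let $\Gamma_d$ be a relatively open subset of $\partial\Om$. Fix a boundary displacement $w\in H^1(\R^N)$ and a bounded open set $\Om'\supset\Om$ with $\Om'\cap\partial\Om=\Gamma_d$. We set
$$
G:=\Om\cup\Gamma_d=\Om'\cap\Omb.
$$

\vskip5pt\noindent{\sf Admissible configurations.}
The class $\as(w,\Om')$ consists of all $(u,e,p)\in BV(\Om')\times L^2(\Om';\R^N)\times\ms_b(\Om';\R^N)$ such that
$$
Du=e+p\quad\text{in }\Om',\qquad (u,e,p)=(w,\nabla w,0)\quad\text{in }\Om'\setminus\Omb.
$$
A mismatch between $u$ and $w$ on $\Gamma_d$ is thus counted as plastic strain.

\vskip8pt\noindent{\sf Periodic materials.}
The material is described by two maps, subject to the following conditions for some $0<c_1\le c_2$.
\begin{itemize}
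\item The elasticity $\C$ is a Borel map from $\ys$ into the symmetric $N\times N$ matrices, with
\begin{equation}\label{eq:C}
c_1|\xi|^2\le\C(y)\xi\cdot\xi\le c_2|\xi|^2.
\end{equation}
\item The dissipation density $H:\ys\times\R^N\to[0,+\infty)$ is lower semicontinuous, and it is convex and positively one-homogeneous in its second variable, with
\begin{equation}\label{eq:H}
c_1|\xi|\le H(y,\xi)\le c_2|\xi|.
\end{equation}
\end{itemize}
The total energy of $(u,e,p)\in\as(w,\Om')$ is $\es_\e(u,e,p):=\qs_\e(e)+\hs_\e(p)$, where
$$
\qs_\e(e):=\frac12\int_{\Om'}\C\Big(\frac x\e\Big)e\cdot e\,dx,\qquad
\hs_\e(p):=\int_{\Om'}H\Big(\frac x\e,\frac p{|p|}\Big)\,d|p|.
$$

\begin{remark}[\bf The two-phase setting]\label{rem:setting}
In \cite{FG26} the torus consists of two open Lipschitz phases $\ys_1,\ys_2$ and their interface, and $\C$ is constant on each phase. The yield sets $K_1\subset K_2$ are compact convex neighborhoods of $0$, and $H(y,\cdot)$ is the support function of $K_2$ for $y\in\ys_2$ and of $K_1$ elsewhere. Since $\ys_2$ is open and $K_1\subset K_2$, this $H$ is lower semicontinuous, so that setting is a special case of ours. The further assumption $\hn(\overline\Gamma_d\setminus\Gamma_d)=0$ of \cite[Theorems 3.9 and 3.14]{FG26} is not made here.
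\hfill\P
\end{remark}

\section{Homogenization for periodic scalar Hencky plasticity}\label{sec:hom}
Subsection \ref{sub:conv} recalls two-scale convergence, and Subsection \ref{sub:setting} proves the lower bound. The recovery sequence is built in Subsection \ref{sub:2s}, and the $\Gamma$-limit is identified in Subsection \ref{sub:hom}.

\subsection{Two-scale convergence}\label{sub:conv}
We use the notions introduced in \cite{N,Al} for functions and in \cite{Am} for measures.

\begin{definition}[\bf Two-scale convergence]
A sequence $p_\e\in\ms_b(\Om';\R^N)$ converges two-scale weakly* to $P\in\ms_b(\Om'\times\ys;\R^N)$ if
\begin{equation}\label{eq:2s}
\int_{\Om'}\phi\Big(x,\frac x\e\Big)\,dp_\e\to\int_{\Om'\times\ys}\phi\,dP\qquad\text{for all }\phi\in C_0(\Om'\times\ys).
\end{equation}
A sequence $e_\e$ converges two-scale weakly to $E\in L^2(\Om'\times\ys;\R^N)$ if it is bounded in $L^2(\Om';\R^N)$ and \eqref{eq:2s} holds with $e_\e,E$ in place of $p_\e,P$. We write
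$$
(u_\e,e_\e,p_\e)\weakdue(u,E,P)
$$
when both convergences hold and $u_\e$ converges to $u$ weakly* in $BV(\Om')$.
\end{definition}

Condition \eqref{eq:2s} says that the push-forward $\widehat p_\e$ of $p_\e$ under $x\mapsto(x,x/\e)$ converges weakly* to $P$. Hence bounded sequences of measures have two-scale convergent subsequences. So do bounded sequences in $L^2$, by \cite[Theorem 1.2]{Al}. Taking $\phi$ independent of $y$ shows that $e_\e$ converges weakly in $L^2$, and $p_\e$ weakly*, to the {\it averages}
\begin{equation}\label{eq:avg}
e(x)=\int_\ys E(x,y)\,dy,\qquad p(B)=P(B\times\ys)\quad\text{for Borel sets }B\subseteq\Om'.
\end{equation}

\subsection{The two-scale setting and the lower bound}\label{sub:setting}
Let $\xs(\Om')$ be the space of all $\mu\in\ms_b(\Om'\times\ys)$ such that the distributional gradient $D_y\mu$ is a finite measure and $\mu(B\times\ys)=0$ for all Borel sets $B\subseteq\Om'$. The next definition is that of \cite{FG14,FG26}.

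\begin{definition}[\bf Admissible two-scale configurations]
The class $\ashom(w,\Om')$ consists of all $(u,E,P)\in BV(\Om')\times L^2(\Om'\times\ys;\R^N)\times\ms_b(\Om'\times\ys;\R^N)$ such that
\begin{equation}\label{eq:out}
(u,E,P)=(w,\nabla w,0)\qquad\text{in }(\Om'\setminus\Omb)\times\ys
\end{equation}
and, for some $\mu\in\xs(\Om')$,
\begin{equation}\label{eq:compat}
E+P-Du\otimes\leb^N_y=D_y\mu\qquad\text{in }\Om'\times\ys.
\end{equation}
\end{definition}

The two-scale energy is $\eshom(u,E,P):=\qshom(E)+\hshom(P)$, where
$$
\qshom(E):=\frac12\int_{\Om'\times\ys}\C(y)E\cdot E\,dxdy,\qquad
\hshom(P):=\int_{\Om'\times\ys}H\Big(y,\frac P{|P|}\Big)\,d|P|.
$$
Condition \eqref{eq:compat} can be checked without knowing $\mu$, thanks to the following lemma.

\begin{lemma}\label{lem:grad}
A measure $M\in\ms_b(\Om'\times\ys;\R^N)$ equals $D_y\mu$ for some $\mu\in\xs(\Om')$ if and only if
$$
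\int\Psi\cdot dM=0\qquad\text{for all }\Psi\in C_c^\infty(\Om'\times\ys;\R^N)\text{ with }\dive_y\Psi=0.
$$
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, let $Q:=(-\frac12,\frac12)^N$ and
$$
R\phi(x,y):=-\int_Q\int_0^1\phi(x,y+th)\,h\,dt\,dh.
$$
The operator $R$ is bounded for the uniform norm, preserves $C_0$ and $C_c^\infty$, and vanishes on functions independent of $y$. For smooth $\phi$, integration in $t$ gives
$$
\dive_yR\phi=\phi-\int_\ys\phi\,dy.
$$
Define a finite measure $\mu$ by $\int\phi\,d\mu:=-\int R\phi\cdot dM$. Then $\mu(B\times\ys)=0$ for every $B$. For any $\Psi\in C_c^\infty(\Om'\times\ys;\R^N)$, the field $\Psi-R(\dive_y\Psi)$ is divergence-free in $y$, so
$$
\int\Psi\cdot dM=\int R(\dive_y\Psi)\cdot dM=-\int\dive_y\Psi\,d\mu.
$$
This means that $M=D_y\mu$.
\end{proof}

\begin{proposition}[\bf Lower bound]\label{prop:lower}
If $(u_\e,e_\e,p_\e)\in\as(w,\Om')$ and $(u_\e,e_\e,p_\e)\weakdue(u,E,P)$, then $(u,E,P)\in\ashom(w,\Om')$ and
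$$
\qshom(E)\le\liminf_{\e\to0}\qs_\e(e_\e),\qquad\hshom(P)\le\liminf_{\e\to0}\hs_\e(p_\e).
$$
\end{proposition}

\begin{proof}
Test functions supported in $(\Om'\setminus\Omb)\times\ys$, together with \eqref{eq:RL}, give \eqref{eq:out}. If $\Psi$ is as in Lemma \ref{lem:grad}, then
$$
\int_{\Om'}\Psi\Big(x,\frac x\e\Big)\cdot d(e_\e+p_\e)=-\int_{\Om'}u_\e\,(\dive_x\Psi)\Big(x,\frac x\e\Big)\,dx.
$$
Since $u_\e\to u$ in $L^1$, we may pass to the limit with \eqref{eq:RL} and obtain
$$
\int\Psi\cdot d(E+P)=-\int u\,\dive_x\Psi\,dxdy=\int\Psi\cdot d(Du\otimes\leb^N_y).
$$
Lemma \ref{lem:grad} now yields \eqref{eq:compat}.

The map $x\mapsto(x,x/\e)$ is injective, so $\hs_\e(p_\e)=\hshom(\widehat p_\e)$, and the bound on the dissipation is Reshetnyak's theorem. For the elastic energy, take $\tau\in C_c(\Om'\times\ys;\R^N)$ and use the inequality $\frac12\C\xi\cdot\xi\ge\xi\cdot\sigma-\frac12\C^{-1}\sigma\cdot\sigma$ with $\xi=e_\e(x)$ and $\sigma=\tau(x,x/\e)$. By \eqref{eq:2s} and \eqref{eq:RL},
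$$
\liminf_{\e\to0}\qs_\e(e_\e)\ge\int_{\Om'\times\ys}\Big(E\cdot\tau-\frac12\C^{-1}\tau\cdot\tau\Big)\,dxdy.
$$
Letting $\tau\to\C E$ in $L^2$ concludes the proof.
\end{proof}

\subsection{Two-scale homogenization}\label{sub:2s}
We now come to the main result, which contains \cite[Theorem 3.9]{FG26}.

\begin{theorem}[\bf The two-scale $\Gamma$-limit]\label{thm:2s}
In the setting of Section \ref{sec:setting}, the following statements hold.
\begin{itemize}
\item[(a)] If $(u_\e,e_\e,p_\e)\in\as(w,\Om')$ and $(u_\e,e_\e,p_\e)\weakdue(u,E,P)$, then $(u,E,P)\in\ashom(w,\Om')$ and
$$
\eshom(u,E,P)\le\liminf_{\e\to0}\es_\e(u_\e,e_\e,p_\e).
$$
\item[(b)] For every $(u,E,P)\in\ashom(w,\Om')$ there are $(u_\e,e_\e,p_\e)\in\as(w,\Om')$ with $(u_\e,e_\e,p_\e)\weakdue(u,E,P)$ and
$$
\eshom(u,E,P)=\lim_{\e\to0}\es_\e(u_\e,e_\e,p_\e).
$$
\end{itemize}
\end{theorem}

Item (a) follows from Proposition \ref{prop:lower}. Item (b) rests on one lemma about the operator $F_\e$, which we define next.

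\vskip8pt\noindent{\sf The kernel.}
Since $\partial\Om$ is Lipschitz, there are finitely many open sets $V_i$ covering $\Omb$, and closed balls $B_i\subset B(0,1)$ of positive radius, such that
$$
(\Omb\cap V_i)+\delta B_i\subset\Om\qquad\text{for all small }\delta>0.
$$
Indeed, where $\Om$ is locally the epigraph of an $L$-Lipschitz function, one takes $B_i$ inside the cone $\{\xi_N>L|\xi'|\}$; near an interior point any ball will do. Choose $0\le\psi_i\in C_c^\infty(V_i)$ with $\sum_i\psi_i\le1$ on $\R^N$ and $\sum_i\psi_i=1$ on $\Omb$. Choose also smooth functions $\rho_i\ge0$ supported in $B_i$, with integral $1$. Set
$$
\delta:=\sqrt\e,\qquad\rho_i^\e(z):=\delta^{-N}\rho_i(z/\delta),\qquad k_\e(x,z):=\sum_i\psi_i(x)\rho_i^\e(z-x).
$$
From now on $\e$ is small. For $x\in\Omb$, the function $k_\e(x,\cdot)$ is then supported in $B(x,\delta)$, and also in a compact subset of $\Om$ that does not depend on $x$. Moreover,
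\begin{equation}\label{eq:k}
\e^N\!\!\sum_{z\in\Lambda_\e(y)}\!k_\e(x,z)=1+o(1),\qquad
\e^N\!\!\sum_{z\in\Lambda_\e(y)}\!|\nabla_zk_\e(x,z)|\le\frac C\delta,\qquad
\int_{\R^N}k_\e(x,z)\,dx\le1+o(1),
\end{equation}
uniformly in $(x,y)\in\Omb\times\ys$ for the first two relations and in $z\in\R^N$ for the third. To see this, note that for $g\in C_c(\R^N)$ the quantity $\e^N\sum_{z\in\Lambda_\e(y)}\delta^{-N}g((z-x)/\delta)$ is a Riemann sum for $\int g$ on a grid of mesh $\e/\delta=\delta$. It therefore tends to $\int g$ uniformly in $(x,y)$. Taking $g=\rho_i$ and $g=|\nabla\rho_i|$ gives the first two relations. The third holds because $\sum_i\rho_i^\e*\psi_i\to\sum_i\psi_i$ uniformly.

\vskip8pt\noindent{\sf The folding operator.}
For a bounded Borel function $\ph$ on $\R^N$, let
$$
T_\e\ph(x,y):=\e^N\sum_{z\in\Lambda_\e(y)}k_\e(x,z)\ph(z).
$$
For a scalar or vector finite measure $M$ on $\Om'\times\ys$, define the measure $F_\e M$ by
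$$
\int\ph\,dF_\e M:=\int_{G\times\ys}T_\e\ph\,dM.
$$
It has compact support in $\Om$. Thus $F_\e$ spreads the mass located at $(x,y)$ over those points of $\Om$ that are close to $x$ and have {\it exactly} the same microscopic position $y$.

By \eqref{eq:cells} and Fubini's theorem, if $M$ is a function $f\in L^1(\Om'\times\ys)$, then $F_\e f$ is the function
\begin{equation}\label{eq:Ff}
F_\e f(z)=\int_\Om k_\e(x,z)f\Big(x,\frac z\e\Big)\,dx.
\end{equation}
For a finite measure $m$ on $\Om'$ we abbreviate $F_\e(m\otimes\leb^N_y)$ to $F_\e m$. The same computation shows that this is an ordinary mollification:
\begin{equation}\label{eq:Fm}
F_\e m=\sum_i\rho_i^\e*(\psi_i\,m\lfloor G).
\end{equation}
In particular, $F_\e f\to f\one_\Om$ in $L^1$ for every $f\in L^1(\Om')$.

\begin{lemma}[\bf Folding]\label{lem:fold}
The operator $F_\e$ has the following properties as $\e\to0$.
\begin{itemize}
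\item[(a)] For every finite measure $M$ on $\Om'\times\ys$, we have $\|F_\e M\|\le(1+o(1))\|M\|$, and $F_\e M$ converges two-scale weakly* to $M\lfloor(G\times\ys)$.
\item[(b)] For $E\in L^2(\Om'\times\ys;\R^N)$ and $P\in\ms_b(\Om'\times\ys;\R^N)$,
$$
\qs_\e(F_\e E)\le(1+o(1))\,\qshom(E\one_{\Om\times\ys}),\qquad\hs_\e(F_\e P)\le(1+o(1))\,\hshom(P).
$$
\item[(c)] For $\mu\in\xs(\Om')$, we have $F_\e\mu\in BV(\R^N)$ and
$$
\|D(\e F_\e\mu)-F_\e(D_y\mu)\|\le C\sqrt\e\,\|\mu\|.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The bound follows from $T_\e1=1+o(1)$, which is the first relation in \eqref{eq:k}. Let $\phi\in C_0(\Om'\times\ys)$. Its extension by zero is uniformly continuous. For $\ph(z):=\phi(z,z/\e)$ we have
$$
T_\e\ph(x,y)=\e^N\sum_{z\in\Lambda_\e(y)}k_\e(x,z)\phi(z,y).
$$
Only points with $|z-x|\le\delta$ contribute, so this tends to $\phi(x,y)$ uniformly on $G\times\ys$. Integration against $M$ gives the convergence.

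\smallskip
(b) Let $q:=\frac12\C E\cdot E\in L^1(\Om'\times\ys)$. By \eqref{eq:Ff} and the Cauchy--Schwarz inequality,
$$
\frac12\C\Big(\frac z\e\Big)F_\e E(z)\cdot F_\e E(z)\le\Big(\int_\Om k_\e(x,z)\,dx\Big)F_\e q(z).
$$
Since $\int F_\e q\,dz=\int_{\Om\times\ys}q\,T_\e1\,dxdy$, integrating in $z$ and using \eqref{eq:k} proves the first inequality.

For the second, consider the yield set $K(y):=\{\sigma:\sigma\cdot\xi\le H(y,\xi)\text{ for all }\xi\}$. It is convex and its support function is $H(y,\cdot)$. By \eqref{eq:H} it lies between the closed balls of radii $c_1$ and $c_2$ centered at $0$, so its rational points are dense in it. Also, each set $\{y:\sigma\in K(y)\}$ is Borel, since it is enough to test rational $\xi$.

Write $p:=F_\e P=\theta|p|$ with $\theta$ Borel, and let $\eta>0$. In a fixed enumeration of $\mathbb Q^N$, let $\tau(z)$ be the first vector such that
$$
\tau(z)\in K(z/\e),\qquad\tau(z)\cdot\theta(z)>H(z/\e,\theta(z))-\eta.
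$$
Then $\tau$ is bounded and Borel. All the values of $\tau$ that enter $T_\e\tau(x,y)$ belong to the same set $K(y)$. Hence $T_\e\tau(x,y)\cdot\xi\le T_\e1(x,y)\,H(y,\xi)$ for every $\xi$, and
$$
\hs_\e(p)-\eta\|p\|\le\int\tau\cdot dp=\int_{G\times\ys}T_\e\tau\cdot dP\le\Big(\sup_{G\times\ys}T_\e1\Big)\hshom(P).
$$
Now let $\eta\to0$.

\smallskip
(c) Let $\ph\in C_c^\infty(\R^N)$. The function $T_\e\ph$ is smooth, and differentiating at the points $z=\e(y+j)$, $j\in\Z^N$, gives
$$
\nabla_yT_\e\ph=\e T_\e(\nabla\ph)+\e S_\e\ph,\qquad\text{where}\quad S_\e\ph(x,y):=\e^N\sum_{z\in\Lambda_\e(y)}\nabla_zk_\e(x,z)\ph(z).
$$
Test $D_y\mu$ with $\zeta_n(x)T_\e\ph(x,y)$, where $\zeta_n\in C_c^\infty(\Om')$, $0\le\zeta_n\le1$ and $\zeta_n\to\one_G$ pointwise. Such $\zeta_n$ exist because $G$ is relatively closed in $\Om'$. As they do not depend on $y$, dominated convergence yields
$$
\int\ph\,dF_\e(D_y\mu)=-\int_{G\times\ys}\nabla_yT_\e\ph\,d\mu=-\e\int\nabla\ph\,dF_\e\mu-\e\int_{G\times\ys}S_\e\ph\,d\mu.
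$$
By \eqref{eq:k}, the last term has modulus at most $C(\e/\delta)\|\ph\|_\infty\|\mu\|$, and $\e/\delta=\sqrt\e$. Hence $D(\e F_\e\mu)$ is a finite measure and satisfies the stated estimate. Since $F_\e\mu$ has compact support, it is a $BV$ function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2s}\,{\rm(b)}]
Let $(u,E,P)\in\ashom(w,\Om')$, and let $\mu$ be as in \eqref{eq:compat}.

\vskip8pt\noindent Step 1 -- {\sf Boundary values.}
By Gagliardo's theorem, there is $v\in W^{1,1}(\Om)$ whose trace equals that of $w$ on $\Gamma_d$ and that of $u\lfloor\Om$ on $\partial\Om\setminus\Gamma_d$. Extend $v$ by $w$ to $\Om'$. Formula \eqref{eq:ext}, applied to $v-w$, shows that $v\in W^{1,1}(\Om')$.

The function $\tilde u:=(u-v)\one_\Om\in BV(\R^N)$ agrees with $u-v$ a.e.\ in $\Om'$. By \eqref{eq:ext} again, $D\tilde u$ is concentrated on $\Omb$ and does not charge $\partial\Om\setminus\Gamma_d$. Therefore $D\tilde u=(Du-\nabla v)\lfloor G$. Differentiating $F_\e(u-v)=\sum_i\rho_i^\e*(\psi_i\tilde u)$ and using \eqref{eq:Fm}, we get
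\begin{equation}\label{eq:a}
DF_\e(u-v)=F_\e(Du)-F_\e(\nabla v)+a_\e,\qquad a_\e:=\sum_i\rho_i^\e*(\tilde u\nabla\psi_i).
\end{equation}
Here $a_\e$ is supported in $\Om$, and it tends to $\tilde u\sum_i\nabla\psi_i=0$ in $L^1$.

\vskip8pt\noindent Step 2 -- {\sf The recovery sequence.}
On $\Om'$, set
$$
u_\e:=v+F_\e(u-v)+\e F_\e\mu,\qquad e_\e:=F_\e E+\one_{\Om'\setminus\Om}\nabla w,\qquad p_\e:=Du_\e-e_\e.
$$
By Lemma \ref{lem:fold} we have $u_\e\in BV(\Om')$ and $e_\e\in L^2(\Om';\R^N)$. All folded terms have compact support in $\Om$, so $(u_\e,e_\e,p_\e)\in\as(w,\Om')$. Lemma \ref{lem:fold}(c) and \eqref{eq:compat} give
\begin{equation}\label{eq:b}
D(\e F_\e\mu)=F_\e E+F_\e P-F_\e(Du)+b_\e,\qquad\|b_\e\|\to0.
\end{equation}
When \eqref{eq:a} and \eqref{eq:b} are added, the terms $F_\e(Du)$ cancel. We are left with
\begin{equation}\label{eq:p}
p_\e=F_\e P+r_\e,\qquad r_\e:=\big(\one_\Om\nabla v-F_\e(\nabla v)\big)+a_\e+b_\e,\qquad\|r_\e\|\to0.
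\end{equation}

\vskip8pt\noindent Step 3 -- {\sf Convergence of the fields and of the energy.}
The dissipation $\hs_\e$ is subadditive and $\hs_\e(r_\e)\le c_2\|r_\e\|$. Thus Lemma \ref{lem:fold}(b) and \eqref{eq:p} give
$$
\limsup_{\e\to0}\hs_\e(p_\e)\le\hshom(P).
$$
Using Lemma \ref{lem:fold}(b) in $\Om$, and \eqref{eq:RL} and \eqref{eq:out} in $\Om'\setminus\Om$, we also get
$$
\limsup_{\e\to0}\qs_\e(e_\e)\le\qshom(E).
$$
In particular $e_\e$ is bounded in $L^2$ and $p_\e$ is bounded as a measure, by \eqref{eq:C} and \eqref{eq:H}. Since $P$ is concentrated on $G\times\ys$, Lemma \ref{lem:fold}(a) and \eqref{eq:p} show that $p_\e$ converges two-scale to $P$. The same lemma, with \eqref{eq:RL} and \eqref{eq:out}, shows that $e_\e$ converges two-scale to $E$. Finally, $u_\e\to v+\tilde u=u$ in $L^1(\Om')$, because $\|\e F_\e\mu\|\le C\e$. As $Du_\e=e_\e+p_\e$ is bounded, this convergence is weak* in $BV(\Om')$.

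We have shown that $(u_\e,e_\e,p_\e)\weakdue(u,E,P)$ and that $\limsup_{\e\to0}\es_\e(u_\e,e_\e,p_\e)\le\eshom(u,E,P)$. Item (a) supplies the opposite inequality for the lower limit.
\end{proof}

\begin{remark}[\bf Role of the interfaces]
The sequence above depends on neither $\C$ nor $H$, and the upper bound uses only that $H$ is Borel in $y$. If $P$ concentrates on an interface, then $F_\e P$ concentrates on its $\e$-periodic copies, at asymptotically the same cost. Accordingly, $u_\e$ need not be smooth. The density of smooth two-scale configurations, established along the way in \cite{FG26}, does depend on the geometry of the phases. It is not part of the statement of either theorem, and we neither use it nor reprove it.
\hfill\P
\end{remark}

\subsection{The homogenization result}\label{sub:hom}
For $(u,e,p)\in\as(w,\Om')$, define
\begin{equation}\label{eq:Ehom}
\es^{hom}(u,e,p):=\min\big\{\eshom(u,E,P):(u,E,P)\in\ashom(w,\Om')\text{ satisfies \eqref{eq:avg}}\big\}.
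\end{equation}
The pair $(E,P)=(e,p\otimes\leb^N_y)$ is a competitor, with $\mu=0$. The minimum is attained. Indeed, minimizing sequences are bounded in $L^2\times\ms_b$, and conditions \eqref{eq:avg} and \eqref{eq:out} pass to weak and weak* limits. So does \eqref{eq:compat}, by Lemma \ref{lem:grad}. Finally, $\qshom$ and $\hshom$ are lower semicontinuous, by convexity and by Reshetnyak's theorem respectively.

We set $\es_\e=\es^{hom}=+\infty$ outside $\as(w,\Om')$. As in \cite{FG26}, $\Gamma$-convergence is understood sequentially. The following statement contains \cite[Theorem 3.14]{FG26}.

\begin{theorem}[\bf Homogenization]\label{thm:hom}
In the setting of Section \ref{sec:setting}, $\es_\e$ $\Gamma$-converges to $\es^{hom}$ for the product of the weak* convergence in $BV(\Om')$, the weak convergence in $L^2(\Om';\R^N)$ and the weak* convergence in $\ms_b(\Om';\R^N)$.
\end{theorem}

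\begin{proof}
Let $(u_\e,e_\e,p_\e)$ converge to $(u,e,p)$ in this sense; the sequence is then bounded. To prove the lower bound we may pass to a subsequence along which the lower limit of the energies is a limit, and assume that this limit is finite. Then $(u_\e,e_\e,p_\e)\in\as(w,\Om')$ for small $\e$, and the conditions defining that class pass to the limit, so $(u,e,p)\in\as(w,\Om')$. Along a further subsequence, $(u_\e,e_\e,p_\e)\weakdue(u,E,P)$ for some $(E,P)$ satisfying \eqref{eq:avg}. By Theorem \ref{thm:2s}(a), this pair competes in \eqref{eq:Ehom} and
$$
\es^{hom}(u,e,p)\le\eshom(u,E,P)\le\liminf_{\e\to0}\es_\e(u_\e,e_\e,p_\e).
$$

Conversely, given $(u,e,p)\in\as(w,\Om')$, apply Theorem \ref{thm:2s}(b) to a minimizer $(u,E,P)$ in \eqref{eq:Ehom}. The resulting sequence converges to $(u,e,p)$ by \eqref{eq:avg}, and its energy tends to $\es^{hom}(u,e,p)$. If $(u,e,p)\notin\as(w,\Om')$, the constant sequence is a recovery sequence.
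\end{proof}

\end{document}
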